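\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Short proofs for list coloring with requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Norin and Postle proved that $d$-degenerate graphs with lists of size $d+2$ are weighted $\eps$-flexible. We prove this in a few lines, by shuffling the lists and coloring greedily. Correlated shuffles give $\eps$ of order $d^{-3}$. We also give a short proof of their theorem on one request and lists of size $d+1$, valid whenever $d+1$ is a prime power.
\end{abstract}

\section{Introduction}

A precoloring of a graph need not extend to a proper coloring, but one may still hope to respect a constant fraction of it. Dvo\v{r}\'ak, Norin and Postle~\cite{DNP} introduced this relaxation for list coloring, and showed that in degenerate graphs it costs at most one color more than the greedy algorithm needs.

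Let us recall their definitions. Suppose each vertex $v$ of a graph $G$ has a list $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring of $G$ from these lists. A \emph{weighted request} gives a weight $w(v,c)\ge 0$ to each vertex $v$ and color $c\in L(v)$, and $w(G,L)$ denotes the total weight. The graph with its lists is \emph{weighted $\eps$-flexible} if for every such $w$, some $L$-coloring $\phi$ satisfies
$$\sum_{v\in V(G)}w(v,\phi(v))\ge \eps\, w(G,L).$$
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Our main aim is a simpler proof of the following result, which is \cite[Theorem~2]{DNP} with an explicit constant.

\begin{theorem}\label{t:main}
Let $d\ge 0$ be an integer and let $\eps=(d+2)^{-(d+1)}$. A $d$-degenerate graph whose lists have size $d+2$ is weighted $\eps$-flexible.
\end{theorem}

In the unweighted version~\cite[Theorem~1]{DNP}, the lists have size at least $d+2$, some vertices request one color each, and an $\eps$-fraction of the requests must be granted. To deduce it, cut each list down to $d+2$ colors, keeping the requested one, and give weight $1$ to the requests and $0$ to all other pairs.

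The proof in~\cite{DNP} builds a random coloring by induction, carrying a second hypothesis on the probability that a set of vertices avoids a color. (It also covers a wider class of graphs, which we do not consider.) Kaul, Mathew, Mudrock and Pelsmajer~\cite{KMMP} found a much shorter proof of the unweighted version, with $\eps=2^{-(d+1)}$. They order each list with the request first, toss a coin between the first two available colors, and bound a chain of conditional probabilities. Cambie and Cames van Batenburg~\cite{CC} obtained the same constant in the weighted version by induction.

These proofs follow the random coloring as it evolves. We instead make all random choices in advance, and observe that $v$ gets the color $c$ as soon as $c$ has the right position in at most $d+1$ lists. No induction or conditioning remains. Random greedy coloring comes from the papers above, and setting aside a random color in each list appears in \cite[Lemma~13]{DNP} for a different theorem; our contribution is this way of analyzing the coloring.

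The constant in Theorem~\ref{t:main} is worse than $2^{-(d+1)}$. However, the same observation gives a better one for all $d\ge 9$.

\begin{theorem}\label{t:cubic}
Theorem~\ref{t:main} also holds with $\eps=\frac{1}{(d+1)(d^2+2d+2)}$.
\end{theorem}

Adak et al.~\cite{A} recently proved the unweighted version with the slightly larger constant $\frac{1}{(d+1)(d^2+d+1)}$. The two ingredients of Theorem~\ref{t:cubic}, a random order of all colors and a partition into $d+1$ independent sets, are theirs. They use them to select and precolor a set of vertices, and then prove that the precoloring extends. We need no extension step, and our distribution does not depend on the request.

The longest proof in~\cite{DNP} is that of their Theorem~6, on lists of size $d+1$. We simplify it as well.

\begin{theorem}\label{t:one}
Let $d+1$ be a prime power, and let $G$ be a $d$-degenerate graph with lists of size at least $d+1$. For every vertex $v$ and color $c\in L(v)$, some $L$-coloring of $G$ gives $v$ the color $c$.
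\end{theorem}

This is proved in~\cite{DNP} when $d+1$ is an odd prime, and in~\cite{KMMP} for all $d$ when $G$ is bipartite.\footnote{The source file of~\cite{A} contains a commented-out reference to a theorem labeled ``prime-power'', which is not among the results announced in that paper. The extension to prime powers may therefore be known to its authors, and we claim no priority for it.} As in~\cite{DNP}, we use the Combinatorial Nullstellensatz and eliminate one vertex at a time. Most of the work there goes into the base case, a clique, which takes two auxiliary results on permutations and Wilson's theorem. We make the base case trivial by adding one vertex joined to $G$ by parallel edges. Such a vertex is used in~\cite{KMMP} for another purpose, an application of Menger's theorem.

Theorems~\ref{t:main} and~\ref{t:cubic} are proved in Section~\ref{s:flex}, and Theorem~\ref{t:one} in Section~\ref{s:one}. The two sections are independent.

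\section{Open problems}

With lists of size $d+2$, a single vertex with equal weights shows that $\eps\le 1/(d+2)$. This leaves a gap of order $d^2$ above Theorem~\ref{t:cubic}. Adak et al.~\cite{A} ask the unweighted form of the following question.

\begin{problem}
Are $d$-degenerate graphs with lists of size $d+2$ weighted $\Omega(d^{-2})$-flexible?
\end{problem}

It is asked in~\cite{DNP} whether lists of size $d+1$ suffice for flexibility. A positive answer would settle the next problem, whose smallest remaining case is $d=5$.

\begin{problem}
Does Theorem~\ref{t:one} hold when $d+1$ is not a prime power?
\end{problem}

\section{Flexibility from shuffled lists}\label{s:flex}

Let $G$ have lists of size $d+2$, and order its vertices so that each has at most $d$ earlier neighbors. Given a linear order of each list, let $\phi$ be the \emph{greedy coloring}: each vertex in turn takes the first color of its list that is not used on an earlier neighbor.

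\begin{lemma}\label{l:greedy}
The greedy coloring is an $L$-coloring, and $\phi(v)=c$ whenever
\begin{itemize}
\item[$(*)$] $c$ is first in $L(v)$, and last in $L(u)$ for each earlier neighbor $u$ of $v$ such that $c\in L(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
At most $d$ colors are blocked at any vertex, so it takes one of the first $d+1$ colors of its list, and never the last one. Thus under $(*)$, no earlier neighbor of $v$ takes $c$, and so $v$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Order the lists independently and uniformly at random. For any $v$ and $c\in L(v)$, condition $(*)$ fixes the position of $c$ in at most $d+1$ lists, so it holds with probability at least $(d+2)^{-(d+1)}=\eps$. Hence $\sum_v w(v,\phi(v))$ has expectation at least $\eps\,w(G,L)$, and some outcome is at least this large.
\end{proof}

For the better constant, we correlate the orders so that $(*)$ becomes more likely.

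\begin{proof}[Proof of Theorem~\ref{t:cubic}]
Partition $V(G)$ greedily into $d+1$ independent sets, some possibly empty, and choose one of them, $A$, uniformly at random. Independently, choose a uniformly random linear order of all the colors. Sort the lists of the vertices of $A$ increasingly and all other lists decreasingly.

Given $v$ and $c\in L(v)$, let $U$ be the union of $L(v)$ and those lists of earlier neighbors of $v$ that contain $c$. Then
$$|U|\le (d+2)+d(d+1)=d^2+2d+2.$$
If $v\in A$ and $c=\min U$, then $(*)$ holds, since no neighbor of $v$ lies in $A$. This event has probability $\frac{1}{(d+1)|U|}\ge\eps$, and we take the expectation as before.
\end{proof}

\section{One request with lists of size $d+1$}\label{s:one}

The only outside result we need is the Combinatorial Nullstellensatz.

\begin{theorem}[Alon~\cite{Alon}]\label{t:cn}
Let $F$ be a field, and let $P\in F[x_0,\ldots,x_n]$ have degree $t_0+\cdots+t_n$ and a non-zero coefficient at $x_0^{t_0}\cdots x_n^{t_n}$. If $S_0,\ldots,S_n\subseteq F$ satisfy $|S_i|>t_i$ for all $i$, then $P$ is non-zero at some point of $S_0\times\cdots\times S_n$.
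\end{theorem}

Let $d+1$ be a power of a prime $p$, and let $F$ be an infinite field of characteristic $p$. Over $F$ we have $(x-1)^{d+1}=x^{d+1}-1$, and therefore
\begin{equation}\label{e:frob}
(x-1)^d=1+x+\cdots+x^d.
\end{equation}

\begin{lemma}\label{l:coef}
For $1\le i\le n$, let $Q_i$ be a product of $d$ factors of the form $x_i-x_j$ with $0\le j<i$, repetitions allowed. If $h\in F[x_0,\ldots,x_n]$ is homogeneous of degree $d$, then the coefficient of $(x_0\cdots x_n)^d$ in $hQ_1\cdots Q_n$ is $h(1,\ldots,1)$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ we have $h=h(1)x_0^d$, as required.

For $n\ge 1$, let $g\in F[x_0,\ldots,x_{n-1}]$ be the coefficient of $x_n^d$ in $hQ_n$; it is homogeneous of degree $d$ (possibly zero). Since $Q_1,\ldots,Q_{n-1}$ do not involve $x_n$, we seek the coefficient of $(x_0\cdots x_{n-1})^d$ in $gQ_1\cdots Q_{n-1}$, which is $g(1,\ldots,1)$ by induction. By~(\ref{e:frob}), this is the coefficient of $x^d$ in
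$$h(1,\ldots,1,x)\,(x-1)^d=h(1,\ldots,1,x)\,(1+x+\cdots+x^d).$$
As $h(1,\ldots,1,x)$ has degree at most $d$, we obtain the sum of its coefficients, which is $h(1,\ldots,1)$.
\end{proof}

We can now prove a more general form of Theorem~\ref{t:one}, which for odd primes is \cite[Theorem~17]{DNP}. Theorem~\ref{t:one} follows by replacing $L(v)$ with $\{c\}$, and taking $r(v)=d$ and $r=0$ elsewhere.

\begin{theorem}\label{t:general}
Let $d+1$ be a prime power, and let $G$ be a $d$-degenerate graph. Suppose the non-negative integers $r(v)$, $v\in V(G)$, sum to $d$, and $|L(v)|\ge d+1-r(v)$ for each vertex $v$. Then $G$ has an $L$-coloring.
\end{theorem}
\begin{proof}
Order the vertices as $v_1,\ldots,v_n$ so that each has at most $d$ earlier neighbors, and identify the colors with distinct elements of $F$. Let $Q_i$ be the product of $x_i-x_j$ over the earlier neighbors $v_j$ of $v_i$, padded to degree $d$ with copies of $x_i-x_0$. The polynomial $P=Q_1\cdots Q_n$ has degree $dn$. By Lemma~\ref{l:coef} with $h=\prod_{i=1}^n x_i^{r(v_i)}$, the monomial
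$$x_0^d\prod_{i=1}^n x_i^{d-r(v_i)},$$
also of degree $dn$, has coefficient $1$ in $P$. Apply Theorem~\ref{t:cn} with $S_i=L(v_i)$ for $i\ge 1$, and with any $d+1$ elements of $F$ as $S_0$. We obtain a point $(c_0,\ldots,c_n)$ at which $P$ is non-zero. Every edge of $G$ contributes a factor to $P$, so $v_i\mapsto c_i$ is an $L$-coloring.
\end{proof}

\end{document}
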